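\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\numberwithin{equation}{section}
\newtheorem{maintheorem}[equation]{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{The graded ring of a polarized K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the graded ring of an ample Weil divisor on a K3 surface with Du Val singularities is generated in degree at most $33$, with relations in degree at most $66$. Either bound is attained only by hypersurfaces of degree $66$ in $\PP(5,6,22,33)$. As an application, we obtain the same sharp bounds for the anticanonical ring of a terminal Fano threefold with a Du Val anticanonical section.
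\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: Saint-Donat's theorem}

Let $X$ be a complex projective K3 surface and let $D$ be an ample divisor on $X$. To write down equations for $X$ is to give a presentation of the graded ring
\[ R=R(X,D)=\bigoplus_{n=0}^{\infty} H^0(X,nD). \]
When $X$ is smooth, this ring is understood through the work of Mayer \cite{Mayer} and Saint-Donat \cite{SD}. Outside of the hyperelliptic and unigonal cases, which can be described explicitly, $R$ is generated in degree $1$, and unless $X$ is a quartic its relations are quadrics and cubics. One proves this by restricting to a smooth curve in $|D|$ and applying the theorems of Noether and Petri.

\subsection{Weil divisors and Fano threefolds}

The minimal model program asks for more. An anticanonical section of a Fano threefold with terminal singularities must pass through the points where the canonical divisor is not Cartier, so the best one can hope for is a K3 surface with Du Val singularities, polarized by a Weil divisor. Following Alt{\i}nok--Brown--Reid \cite{ABR}, we therefore define a \emph{polarized K3 surface} $(X,D)$ to be a projective K3 surface $X$ with at worst Du Val singularities together with an ample Weil divisor $D$.

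Here the classical approach breaks down: the system $|D|$ may be empty, or it may consist of one reducible and nonreduced curve. The Hilbert series of $R$ is still given by Riemann--Roch, and the database of Brown \cite{Brown} proposes degrees of generators for each of the $24{,}099$ numerical possibilities with $h^0(D)\leq 3$. These proposals reach codimension $29$. They have been realized in codimension at most $4$ and in some further cases, but in general they are predictions \cite{GRDB}; and special surfaces can need generators that the Hilbert series does not detect. So we are left with a basic problem: in which degrees can one be sure that all generators and relations of $R$ have been found?

\subsection{Main result}

We give the optimal uniform answer.

\begin{maintheorem}\label{main}
Let $(X,D)$ be a polarized K3 surface over $\C$. Then $R(X,D)$ is generated in degree at most $33$, with relations in degree at most $66$.

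Moreover, if $R(X,D)$ is not the coordinate ring of a hypersurface of degree $66$ in $\PP(5,6,22,33)$, then it is generated in degree at most $32$, with relations in degree at most $64$.
\end{maintheorem}

There is no hypothesis on the Picard group, on the singularities, or on the members of $|nD|$. In particular, the theorem applies to every Du Val anticanonical section of a Fano threefold.

\begin{corollary}\label{fano}
Let $V$ be a Fano threefold with terminal singularities such that $|{-K_V}|$ has a member with at worst Du Val singularities. Then the anticanonical ring of $V$ is generated in degree at most $33$, with relations in degree at most $66$. Either bound is attained only if $V$ is a hypersurface of degree $66$ in $\PP(1,5,6,22,33)$.
\end{corollary}

The main step is a base point theorem. The \emph{index} $r_P$ of a point $P\in X$ is the least positive integer such that $r_PD$ is Cartier at $P$. We say that $(X,D)$ is of \emph{Weierstrass type} if $R$ is the coordinate ring of a hypersurface of degree $6(a+b)$ in
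\[ \PP\bigl(a,\,b,\,2(a+b),\,3(a+b)\bigr), \qquad 1\leq a\leq b\leq 6,\quad \gcd(a,b)=1. \]

\begin{theorem}\label{free}
Let $(X,D)$ be a polarized K3 surface which is not of Weierstrass type, and let $r=\max_P r_P$. Then the elements of $R$ of positive degree at most $\max(12,r)$ have no common zero on $X$.
\end{theorem}

The following members of the lists of Reid and Iano-Fletcher \cite{IF} show the limits of these statements.
\begin{itemize}
\item The general hypersurfaces of degree $66$ in $\PP(5,6,22,33)$ and $\PP(1,5,6,22,33)$ attain the bounds in Main Theorem~\ref{main} and Corollary~\ref{fano}.
\item On $X_{42}\subset\PP(1,6,14,21)$ we have $r=7$, but all sections of positive degree less than $14$ vanish at a point. So the exception in Theorem~\ref{free} is needed.
\item The surface $X_{24,30}\subset\PP(8,9,10,12,15)$ has no section of positive degree less than $8$. By Lemma~\ref{first}, this is the worst case.
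\end{itemize}
We do not determine the individual degrees of the generators, and we do not treat Fano threefolds without a Du Val anticanonical section.

\subsection{Previous work}

Explicit presentations of $R$ are known for the families of low codimension constructed by Reid, Iano-Fletcher and Alt{\i}nok; see \cite{ABR,IF}. If $|D|$ contains a curve which is smooth in the orbifold charts, then $R$ modulo the equation of that curve is the canonical ring of a stacky curve, and such rings are presented by Voight--Zureick-Brown \cite{VZB}. One can also apply Saint-Donat's theorem to a Cartier multiple of $D$, but this concerns only a Veronese subring, and already on $X_{66}$ the first such multiple is $330D$. To our knowledge, the optimal bounds were not previously known, even for the general member of each family.

Several of our tools are adapted from earlier work. The passage from a base point to a subcurve by duality is the method of Catanese--Franciosi--Hulek--Reid \cite{CFHR}, and the resulting inequality is an orbifold form of Reider's \cite{Reider}. Our way of reading singularities from the first few values of the Hilbert function follows J.~A.~Chen--M.~Chen \cite{CC}. The use of syzygies that generate only away from finitely many points goes back to Gruson--Lazarsfeld--Peskine \cite{GLP}.

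\subsection{Organization and description of proof}

We work throughout on the curve $C$ cut out by a section of least positive degree $a$, however singular this curve may be. In section~\ref{s:setup}, we recall Riemann--Roch and bound $a$ in terms of $r$.

The minimality of $a$ forces $H^1(C,\OO_C(k))=0$ for all $k>0$ other than $a$. In section~\ref{s:obstruction}, we use this to attach to a base point of $|nD|$ a subcurve $B\leq C$ of very small degree, on which many multiples of $D$ have no cohomology at all. By Riemann--Roch, this becomes a system of equations for the classes of $B$ in the local class groups of $X$, in which the components and multiplicities of $B$ no longer appear.

In section~\ref{s:base}, we show that these equations have no solution in the cases we need, and we prove Theorem~\ref{free}. Finally, in section~\ref{s:gens}, we pass from base points to generators and relations.

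\section{Orbifold K3 surfaces}\label{s:setup}

In this section, we fix notation and collect the numerical facts that we will use.

\subsection{Setup}

Let $(X,D)$ be a polarized K3 surface. Near $P\in X$, the surface is a quotient $\C^2/G_P$ with $G_P\subset \mathrm{SL}_2(\C)$ finite; we call $\C^2$ the \emph{chart} at $P$ and put $q_P=\#G_P$. The local class group is the character group of $G_P$, so $r_P\mid q_P$. We put $r=\max_P r_P$. The \emph{rank} of $P$ is the number of curves over $P$ in the minimal resolution; it is at least $r_P-1$. Since the resolution has Picard number at most $20$,
\begin{equation}\label{rank}
\text{the ranks of the points of $X$ add up to at most $19$.}
\end{equation}

We take all sheaves on the smooth Deligne--Mumford stack given by these charts \cite[Proposition 2.8]{Vistoli}. There, every Weil divisor $G$ defines a line bundle, with the same cohomology as $\OO_X(G)$. We write $\mathcal{F}(k)=\mathcal{F}\otimes\OO(kD)$. The word \emph{Cartier} always refers to $X$ itself; a Cartier divisor has integral intersection with every Weil divisor.

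A \emph{curve} is a nonzero effective divisor $B$. We say that $B$ is \emph{smooth} or \emph{singular} at $P$ according as its preimage in the chart is. We have $\omega_B=\OO_B(B)$, and Serre duality \cite[Appendix B]{BS} gives
\begin{equation}\label{serre}
H^1(B,\mathcal{F})^\vee\simeq\Hom(\mathcal{F},\omega_B)
\end{equation}
for coherent sheaves $\mathcal{F}$ on $B$. A section of $\OO_B(k)$ automatically vanishes at $P\in B$ if $r_P\nmid k$.

Let $a$ be the least positive integer with $R_a\neq0$. Fix $0\neq u\in R_a$, let $C$ be its divisor, and let $A=R/uR$. By Kawamata--Viehweg vanishing \cite[Theorem 2.70]{KM} and duality, $H^1(X,kD)=0$ for all $k\in\Z$. Since $\omega_C=\OO_C(a)$, we obtain
\begin{equation}\label{coh}
\begin{gathered}
H^0(C,\OO_C(k))=A_k,\qquad H^1(C,\OO_C(k))\simeq A_{a-k}^\vee,\\
A_0=\C,\qquad A_k=0\ \text{ for $k<a$, $k\neq0$.}
\end{gathered}
\end{equation}
For $P\in X$, let $m(P)$ be the least positive degree of an element of $R$ not vanishing at $P$. We regard every point as a base point of an empty linear system.

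\subsection{Riemann--Roch}

For a Weil divisor $G$ on $X$, we have \cite[\S9]{YPG}
\begin{equation}\label{RR}
\chi(G)=2+\tfrac12G^2-\tfrac12\sum_P h_P(G),
\end{equation}
where $h_P(G)=h_P(-G)$ depends only on the class of $G$ at $P$. Identifying the local class group with the weight lattice modulo the root lattice, $h_P(G)$ is the least square length of a vector in this class. So $h_P(G)=0$ if $G$ is Cartier at $P$, and the other values are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|c|}
\hline
Type & Class & $h_P$ & Basket\\
\hline\hline
$A_{q-1}$ & $\pm j\in\Z/q\Z$, $0<j\leq q/2$ & $j(q-j)/q$ & $t\times(j/t,q/t)$, $t=\gcd(j,q)$\\
$D_l$ & vector & $1$ & $2\times(1,2)$\\
$D_l$, $l$ even & spin & $l/4$ & $\frac l2\times(1,2)$\\
$D_l$, $l$ odd & spin & $l/4$ & $(1,4)$, $\frac{l-3}{2}\times(1,2)$\\
$E_6$ & nonzero & $4/3$ & $2\times(1,3)$\\
$E_7$ & nonzero & $3/2$ & $3\times(1,2)$\\
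\hline
\end{tabular}
\end{center}
The last column lists pairs $(b_i,r_i)$ such that $h_P(nG)=\sum_i \overline{nb_i}(r_i-\overline{nb_i})/r_i$ for all $n$, where the bar denotes the least nonnegative residue modulo $r_i$. Collecting these pairs for $G=D$ over all $P$, we obtain the \emph{basket} of $(X,D)$. It satisfies $\gcd(b_i,r_i)=1$, $2b_i\leq r_i$ and $\sum_i(r_i-1)\leq19$, and every index $r_P>1$ occurs among the $r_i$.

\subsection{The first section}

We now show that $a$ and $r$ cannot both be large.

\begin{lemma}\label{first}
The following statements hold.
\begin{enumerate}
\item[(a)] If $a\geq3$, then $\sum_i b_i=6$ and $D^2=2-\sum_i b_i^2/r_i$.
\item[(b)] If $a\geq4$ and $r\geq14$, then $a=4$ and $r\leq17$. If moreover $r=17$, then the basket is $(4,17),(1,2),(1,2)$.
\item[(c)] We have $a\leq8$. If $a\geq7$, then $r\leq10$; and if $a=8$, then no point has index $7$.
\end{enumerate}
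\end{lemma}

\begin{proof}
Write $x_+=\max(x,0)$ and let $T(x)=\sum_i(xb_i-r_i)_+$. This is a convex function, zero for $x\leq2$, whose slope increases by $b_i$ at $r_i/b_i$. For $n\geq1$, formula \eqref{RR} can be rewritten as
\[ h^0(nD)=2+\frac{n^2}{2}\Bigl(D^2+\sum_i\frac{b_i^2}{r_i}\Bigr)-\frac n2\sum_i b_i-\sum_{j\geq1}jT(n/j). \]
Setting $h^0(D)=h^0(2D)=0$ gives (a). So for $a\geq3$ we have
\begin{equation}\label{h0}
h^0(nD)=(n-1)(n-2)-\sum_{j\geq1}jT(n/j).
\end{equation}

For (b), we have $T(3)=2$. Let $(b,r)$ belong to the basket. If $b=6$, then it is the only pair, and $D^2>0$ gives $r>18$ and $T(3)=0$. If $b=5$, then $T(3)=2$ forces the basket $(5,14),(1,2)$, for which $D^2<0$. So $b\leq4$, and $(b,r)$ does not contribute to $T(3)$. Summing $r_i-1\geq 2b_i-(3b_i-r_i)_+$ over the other pairs gives $19-(r-1)\geq2(6-b)-2$, that is, $r\leq10+2b$. As $\gcd(b,r)=1$, either $b=3$ and $r\leq16$, or $b=4$ and $r\in\{15,17\}$. In both cases
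\[ T(4)\leq(4b-r)_++T(3)+(6-b)\leq5, \]
so $h^0(4D)=6-T(4)>0$. When $b=4$, the equation $T(3)=2$ forces the other pairs to be $(1,2),(1,2)$.

For (c), suppose $a\geq7$. Then \eqref{h0} gives
\[ T(3)=2,\qquad T(4)=6,\qquad T(5)+2T(5/2)=12,\qquad T(6)=16. \]
By convexity, the integer $T(5)$ is $10$ or $11$. If $T(5)=10$, then $T$ has slopes $2,4,6$ on $[2,3],[3,5],[5,6]$. The basket then consists of two copies each of $(1,2),(1,3),(1,5)$, and $D^2<0$. So $T(5)=11$, and $T$ has slope $5$ on $[4,6]$. Thus there is one pair $(1,s)$ with $s\geq6$, and the remaining pairs satisfy $\sum b_i=5$ and $\sum r_i=14$. Among the latter we therefore have
\[ \textstyle\sum(5b_i-2r_i)_+=1,\qquad\sum(3b_i-r_i)_+=2,\qquad\sum(r_i-3b_i)_+=1. \]
The first equation says that exactly one pair has $5b_i>2r_i$, and it is $(1,2)$ or $(3,7)$. The last says that exactly one has $r_i>3b_i$, and it has $r_i=3b_i+1$. This leaves five possibilities.
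\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l||c|c|c|c|}
\hline
Remaining pairs & $D^2+1/s$ & $\sum(r_i-1)$ & $h^0(7D)$ & $h^0(8D)$\\
\hline\hline
$(3,7),(2,7)$ & $1/7$ & $12$ & $2$ & $1$\\
$(3,7),(1,3),(1,4)$ & $11/84$ & $11$ & $1$ & $1$\\
$(1,2),(2,5),(2,7)$ & $9/70$ & $11$ & $1$ & $1$\\
$(1,2),(3,8),(1,4)$ & $1/8$ & $11$ & $0$ & $2$\\
$(1,2),(2,5),(1,3),(1,4)$ & $7/60$ & $10$ & $0$ & $1$\\
\hline
\end{tabular}
\end{center}
The second and third columns show that $8\leq s\leq10$. The last two columns then follow from \eqref{h0}, and (c) can be read from the table.
\end{proof}

\section{Obstruction curves}\label{s:obstruction}

In this section, we attach a subcurve of $C$ to a base point and compute its cohomology. Let $P\in C$, with ideal sheaf $\mm_P\subset\OO_C$, and let $n$ be a positive multiple of $r_P$.

\subsection{Construction}

A \emph{polar section} for $(P,n)$ is a homomorphism $\psi\colon\mm_P\to\OO_C(a-n)$ that does not extend to $\OO_C$. We think of $\psi$ as a rational section of $\OO_C(a-n)$ with a pole at $P$. By \eqref{coh}, the point $P$ is a base point of $|nD|$ exactly when $H^1(\mm_P(n))\to H^1(\OO_C(n))$ fails to be injective, and then its kernel has dimension $1$. So by \eqref{serre},
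\begin{equation}\label{polar}
\text{$P$ is a base point of $|nD|$}\iff\text{$(P,n)$ has a polar section.}
\end{equation}

\begin{definition}
The \emph{obstruction curve} of a polar section $\psi$ is the curve $B\leq C$ defined by the annihilator of $\psi$. We put
\[ \epsilon=D\cdot B>0,\qquad\gamma=\epsilon/D^2\leq a,\qquad g=h^1(\OO_B). \]
\end{definition}

This annihilator does define a divisor, since $C$ has no embedded points, and $P\in B$ since $\psi$ is not regular. The subsheaf of $\omega_C$ killed by the ideal of $B$ is $\omega_B$. Hence $\psi$ induces an injection
\begin{equation}\label{inj}
\psi\colon\mm_P\OO_B\hookrightarrow\omega_B(-n)
\end{equation}
which does not extend to $\OO_B$.

\begin{lemma}\label{half}
Let $P\in C$ be a base point of $|nD|$.
\begin{enumerate}
\item[(a)] If $C$ is singular at $P$ and $n>a$, then $2B\leq C$; in particular $\gamma\leq a/2$.
\item[(b)] If $C$ is singular at $P$ and $n=a$, then $\psi$ can be chosen so that $\gamma\leq a/2$.
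\item[(c)] If $n>a$ and $B=C$, then $C$ is reduced and irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $C$ is singular at $P$. Then $\mm_P$ is not principal in the chart, so $\psi$ cannot carry an element of $\mm_P$ to a unit. Thus $\psi$ is a section of $\mathcal{E}(a-n)$, where $\mathcal{E}=\mathcal{E}nd(\mm_P)$ is a finite $\OO_C$-algebra. As $C$ is Gorenstein, $\mathcal{E}/\mm_P$ is an algebra of dimension $2$ in the chart.

If $n>a$, then on the normalization of each reduced component, $\psi$ is a regular section of negative degree. So $\psi$ is nilpotent, and its square is zero in $\mathcal{E}/\mm_P$. Therefore $\psi^2\in A_{2(a-n)}=0$. Along each component, $\psi$ vanishes to the order given by $C-B$, so $2(C-B)\geq C$. This proves (a).

If $n=a$, then $H^0(\mathcal{E})$ is an algebra of dimension $2$, so we may take $\psi^2=0$ or $\psi^2=\psi$. In the first case we conclude as before. In the second, the obstruction curves of $\psi$ and $1-\psi$ add up to $C$, and we take one of least degree.

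For (c), the curve $C$ is smooth at $P$ by (a). On a component not through $P$, the section $\psi$ is regular of negative degree and so vanishes, which would give $B\neq C$.
\end{proof}

\subsection{Numerical properties}

For the rest of this section, let $B$ be an obstruction curve for $(P,n)$ with $\gamma<n$.

\begin{lemma}\label{small}
We have
\[ \epsilon\leq\frac{1}{q_P(n-\gamma)},\qquad B^2\leq\gamma\epsilon,\qquad h_P(B)=1-\frac1{q_P}. \]
\end{lemma}

\begin{proof}
The Hodge index theorem gives $B^2\leq\epsilon^2/D^2=\gamma\epsilon$. The injection \eqref{inj} is an isomorphism at the generic points of $B$; let $\ell_Q$ be the length of its cokernel in the chart at $Q$. Computing the degree of $\omega_B(-n)$ by means of $\psi$, we find
\[ \frac1{q_P}-\sum_Q\frac{\ell_Q}{q_Q}=n\epsilon-B^2\geq(n-\gamma)\epsilon>0. \]
This bounds $\epsilon$ and shows that $\ell_P=0$. So $\mm_P\OO_B$ is principal in the chart, and $B$ is smooth at $P$. Then $G_P$ preserves a line, hence is cyclic, and $B$ has class $\pm1$ at $P$.
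\end{proof}

For $Q\in X$ and $k\in\Z$, let
\[ \beta_Q(k)=\tfrac12\bigl(h_Q(B)+h_Q(kD)-h_Q(kD-B)\bigr). \]
This is zero if $B$ or $kD$ is Cartier at $Q$. If $Q$ has type $A_{q-1}$, and $B$ and $kD$ have classes $i,j\in\{1,\dots,q\}$ there, then
\begin{equation}\label{beta}
\beta_Q(k)=\min(i,j)-ij/q.
\end{equation}
Call $Q$ \emph{simple} if $0<h_Q(B)<1$. By the table in section~\ref{s:setup}, this means that $Q$ has type $A_{q-1}$ and $B$ has class $\pm1$. So at a simple point, $h_Q(B)=1-1/q\geq1/2$ and $\beta_Q(k)<1$ for all $k$.

\begin{lemma}\label{vanish}
The following statements hold.
\begin{enumerate}
\item[(a)] If $B\neq C$ and $0\leq k<n$, then a section of $\OO_B(k)$ vanishing at $P$ is zero.
\item[(b)] We have $\sum_Qh_Q(B)=B^2+2-2g$.
\item[(c)] Suppose $g=0$. Then $H^0(\OO_B(n))=0$. If $B\neq C$, then $H^0(\OO_B(k))=0$ for all $0<k\leq n$ such that $k\mid n$ or $r_P\nmid k$.
\item[(d)] Suppose $g=0$. Let $k>0$ satisfy $H^0(\OO_B(k))=0$, with $k\neq a$ if $B=C$. Then
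\begin{equation}\label{key}
\sum_Q\beta_Q(k)=1+k\epsilon.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $k>0$, the space $H^0(\omega_B(-k))$ consists of the elements of $A_{a-k}$ vanishing on $C-B$. So by \eqref{serre} and \eqref{coh},
\begin{equation}\label{h1}
H^1(\OO_B(k))^\vee\simeq H^0(\omega_B(-k))=0\quad\text{for $k>0$, unless $B=C$ and $k=a$.}
\end{equation}
If $t$ is as in (a), then $t\psi\in H^0(\omega_B(k-n))=0$, so $t=0$ by \eqref{inj}. By (a), or by \eqref{coh} if $B=C$, we have $h^0(\OO_B)=1$. Now \eqref{RR} gives (b), and also
\[ \chi(\OO_B(k))=\chi(kD)-\chi(kD-B)=1-g+k\epsilon-\sum_Q\beta_Q(k). \]
Together with \eqref{h1}, this proves (d).

Since \eqref{inj} does not extend to $\OO_B$, duality on $B$ shows that every section of $\OO_B(n)$ vanishes at $P$. So $\psi$ embeds $H^0(\OO_B(n))$ in $H^0(\omega_B)$, which has dimension $g$. Finally, a section of $\OO_B(k)$ vanishes at $P$ if $r_P\nmid k$, and also if $k\mid n$, since a power of it does. So (c) follows from (a).
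\end{proof}

\begin{lemma}\label{genus}
If $n\geq10$ and $\gamma\leq4$, then $\epsilon\leq1/(6q_P)$, $B^2\leq2/(3q_P)$ and $g=0$.
\end{lemma}

\begin{proof}
The inequalities come from Lemma~\ref{small}. If $g\geq1$, then $\sum_Qh_Q(B)\leq2/3$ by Lemma~\ref{vanish}(b). So $B$ is Cartier outside at most one point, of type $A_1$ or $A_2$. But then $\epsilon\geq1/3$.
\end{proof}

\section{Base points}\label{s:base}

In this section, we prove Theorem~\ref{free}. We treat first the singular points of $C$ and then the smooth ones.

\subsection{Singular points of index not dividing 12}

\begin{proposition}\label{index}
Let $P$ be a singular point of $C$ with $r_P\nmid12$. Then $m(P)\leq10$ if $r_P=5$, and $m(P)=r_P$ otherwise.
\end{proposition}

\begin{proof}
Let $n=10$ if $r_P=5$, and $n=r_P\geq7$ otherwise. Then $n\geq a$ by Lemma~\ref{first}(c). Suppose that $P$ is a base point of $|nD|$. By Lemma~\ref{half}, there is an obstruction curve $B\neq C$ with $\gamma\leq a/2\leq\min(4,n/2)$. Lemma~\ref{small} gives $B^2\leq1/q_P$, and $B^2\leq2/(3q_P)$ if $r_P=5$. As $h_P(B)\geq4/5>B^2$, Lemma~\ref{vanish}(b) shows that $g=0$ and that
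\[ \sum_{Q\neq P}h_Q(B)=1+\frac1{q_P}+B^2\leq
\begin{cases}4/3,&\text{if $r_P=5$;}\\ 9/7,&\text{if $r_P\geq7$.}\end{cases} \]
By Lemma~\ref{vanish}, equation \eqref{key} holds for all $1\leq k\leq n$. We get a contradiction by finding such a $k$ for which at most one point, and that a simple one, contributes to its left side. Note that $P$ is simple, and consider the points $Q\neq P$ at which $B$ is not Cartier.

If one of them is not simple, then it is the only one, and $h_Q(B)\leq4/3$. By the table in section~\ref{s:setup}, its local class group has order at most $6$. We take $k=r_Q$.

Otherwise, there are at most two of them. If there are fewer than two, we take $k=n$. If there are two, of types $A_{q_1-1}$ and $A_{q_2-1}$, then $1/q_1+1/q_2\geq2/3$. So either $\lcm(q_1,q_2)\leq6$, or $\{q_1,q_2\}=\{2,5\}$. In the latter case the sum above is $13/10>9/7$, so $n=10$. In both cases we take $k=\lcm(q_1,q_2)$.
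\end{proof}

\subsection{A point of large index}

By \eqref{rank}, at most one point of $X$ has index $13$ or more. The next lemma, which we use twice, says that this point alone cannot produce base points.

\begin{lemma}\label{large}
Let $n\in\{10,12\}$, and let $S\subseteq C$ be a set of base points of $|nD|$ whose indices divide $n$. Suppose that each $P\in S$ has an obstruction curve $B$ such that:
\begin{enumerate}
\item[(i)] $\gamma\leq4$;
\item[(ii)] every point of $B$ either lies in $S$ or has index at least $13$; and
\item[(iii)] if $B=C$, then $A_k=0$ for $1\leq k\leq4$.
\end{enumerate}
Then $S$ is empty.
\end{lemma}

\begin{proof}
Suppose not, and choose $P\in S$, with $r_P>1$ if possible. By Lemma~\ref{genus} we have $g=0$, so \eqref{key} holds for $k=n$. By (ii), the curve $B$ passes through a point $Q$ of index at least $13$, and $\beta_Q(n)>1$. This point has type $A_{q-1}$ with $q\geq13$. We identify its class group with $\Z/q\Z$ so that $B$ has class $i\leq q/2$; then $i\geq2$, as $Q$ is not simple. By Lemmas~\ref{vanish}(b) and~\ref{genus},
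\begin{equation}\label{budget}
\sum_{Q'\in X}h_{Q'}(B)\leq2+\frac{2}{3q_P}.
\end{equation}
Since $4(q-4)/q\geq36/13>8/3$, we have $i\in\{2,3\}$.

Let $j_k\in\{1,\dots,q\}$ be the class of $kD$ at $Q$, and call $k$ \emph{regular} if $j_k\geq i$. By \eqref{beta}, a regular $k$ has $\beta_Q(k)=i-ij_k/q$. Therefore
\begin{equation}\label{carry}
\beta_Q(k)+\beta_Q(l)-\beta_Q(k+l)\in i\Z\quad\text{if $k$, $l$ and $k+l$ are regular.}
\end{equation}
If $k$ is not regular, then either $\beta_Q(k)=1-i/q$, or $i=3$ and $\beta_Q(k)=2-6/q>3/2$. We will find regular $k,l,k+l$ for which the expression in \eqref{carry} equals $1$.

First suppose $r_P=1$. By our choice of $P$, all points of $B$ other than $Q$ have index $1$, so \eqref{key} reads $\beta_Q(k)=1+k\epsilon$. If $B\neq C$ or $a\geq3$, take $(k,l)=(1,1)$; here $\epsilon\leq1/6$. If $B=C$ and $a=1$ or $2$, take $(k,l)=(2,2)$ or $(1,3)$, respectively; here $\epsilon\leq1/8$ by Lemma~\ref{small}. In each case \eqref{key} holds for $k,l,k+l$, by Lemma~\ref{vanish} and (iii). The three values of $\beta_Q$ lie in $(1,3/2]$, so all three degrees are regular, and the expression in \eqref{carry} is $1$.

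Now suppose $r_P>1$. As $h_Q(B)\geq22/13$ and $h_P(B)=1-1/q_P$, inequality \eqref{budget} forces $q_P=r_P=2$. It then also forces $i=2$, and shows that $B$ is Cartier away from $P$ and $Q$. So \eqref{key} reads
\[ \beta_Q(k)=\begin{cases}1+k\epsilon,&\text{if $k$ is even;}\\ 1/2+k\epsilon,&\text{if $k$ is odd,}\end{cases} \]
with $\epsilon\leq1/12$. If $B\neq C$, take $(k,l)=(1,2)$. If $B=C$, then $a$ is odd since $B$ is not Cartier at $P$, and we take $(k,l)=(2,2)$. Again \eqref{key} holds for $k,l,k+l$. Each of the three values is at most $3/4$ or greater than $1$, so none equals $1-2/q$. Thus the three degrees are regular, and the expression in \eqref{carry} is $1$.
\end{proof}

\begin{proposition}\label{twelve}
Let $P$ be a singular point of $C$ with $r_P\mid12$. Then $m(P)\leq12$.
\end{proposition}

\begin{proof}
Let $S$ be the set of counterexamples, let $P\in S$, and let $B$ be an obstruction curve for $(P,12)$. Since $a\leq8$, Lemma~\ref{half}(a) gives $2B\leq C$ and $\gamma\leq4$. So $g=0$ by Lemma~\ref{genus}. Every element of $R$ of degree $1,\dots,12$ vanishes at $P$, hence on $B$, by Lemma~\ref{vanish}(a) and (c). So each $P'\in B$ is a singular point of $C$ with $m(P')>12$. By Proposition~\ref{index}, either $P'\in S$ or $r_{P'}\geq13$. Lemma~\ref{large} now shows that $S$ is empty.
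\end{proof}

\subsection{Smooth points}

At a smooth point of $C$, multiplication by a polar section lowers degrees, and we can argue by minimality.

\begin{proposition}\label{smooth}
Let $\Gamma$ be a component of $C$, and let $v\in R$ be homogeneous of least positive degree $b$ among the elements not vanishing identically on $\Gamma$. Let $P\in\Gamma$ be a zero of $v$ at which $C$ is smooth. Then $m(P)\leq\max(12,r_P)$, or $(X,D)$ is of Weierstrass type.
\end{proposition}

\begin{proof}
Let $n$ be the least multiple of $r_P$ greater than $a$. If $r_P\leq6$, then $n\leq12$ because $a\leq8$. If $r_P\geq7$, then $r_P\geq a$ by Lemma~\ref{first}(c). Moreover $r_P\neq a$, as a curve which is smooth at a singular point of $X$ is not Cartier there; so $n=r_P$. We may therefore suppose that $m(P)>n$.

Let $\psi$ be a polar section for $(P,n)$. It has a pole at $P$, so it is nonzero on $\Gamma$. Then $v\psi\in A_{b+a-n}$ is nonzero on $\Gamma$ and has degree less than $b$, so it is a nonzero constant. Hence $n=a+b$, and $v$ is a nonzerodivisor on $\OO_C$ which generates $\mm_P$. Thus $\Hom(\mm_P,\OO_C(a-k))=v^{-1}A_{n-k}$. By \eqref{polar}, for a positive multiple $k$ of $r_P$, the point $P$ is a base point of $|kD|$ if and only if some element of $A_{n-k}$ is nonzero at $P$.

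Taking $k=r_P$ and using $m(P)>n$, we get $n=r_P$. Taking $k=2n,3n,\dots$, we get $A/vA\simeq\C[z^2,z^3]$ with $\deg z=n$. As $u,v$ is a regular sequence, it follows that
\[ R\simeq\C[u,v,x,y]/(F),\qquad\deg x=2n,\quad\deg y=3n,\quad\deg F=6n. \]
We have $a\leq b$, and $\gcd(a,b)=1$ since $R_k\neq0$ for all large $k$.

It remains to show that $b\leq6$. Reducing degrees modulo $b$, every monomial $u^iv^jx^ky^l$ in $F$ satisfies $i+2k+3l\equiv6\pmod b$. If $b\geq7$, then $i+2k+3l\geq6=1+2+3$. So the surface $F(u,1,x,y)=0$ has a noncanonical singularity at the origin \cite[Theorem 4.6]{YPG}. But this surface is a normal cyclic cover of the open set $\{v\neq0\}\subseteq X$, \'etale in codimension $1$, so its singularities are canonical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Let $e=\max(12,r)$; we show that $m(P)\leq e$ for all $P$. If $P\notin C$, then $m(P)=a\leq8$. If $P$ is a singular point of $C$, apply Propositions~\ref{index} and~\ref{twelve}. So let $P$ be a smooth point of $C$, lying on the component $\Gamma$, and take $v$ and $b$ as in Proposition~\ref{smooth}. By the three propositions, $m(P')\leq e$ for every zero $P'$ of $v$ on $\Gamma$. Such a zero exists since $D$ is ample, so $b\leq m(P')\leq e$. Finally, either $P$ is one of these zeros, or $m(P)\leq b$.
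\end{proof}

\section{Generators and relations}\label{s:gens}

In this section, we deduce the main theorem.

\subsection{From base points to presentations}

\begin{lemma}\label{koszul}
Let $d\leq e$ be positive integers. Suppose that $A_1,\dots,A_d$ have finitely many common zeros on $C$, and that $A_1,\dots,A_e$ have none. Let $\sigma=a+d+e$. Then $R$ is generated in degree at most $\sigma$, with relations in degree at most $2\sigma$.
\end{lemma}

\begin{proof}
Since $u$ is a nonzerodivisor, it suffices to prove this for $A$. Let $f_1,\dots,f_N$ be a homogeneous basis of $A_1\oplus\dots\oplus A_e$, with $\deg f_j=e_j$, and let $J\subseteq A_+$ be the ideal it generates. We have an exact sequence of vector bundles
\begin{equation}\label{syz}
0\to\KK\to\bigoplus_j\OO_C(-e_j)\to\OO_C\to0.
\end{equation}
The Koszul syzygies between $f_i$ and $f_j$ with $e_i\leq d$ have degree at most $d+e$, and they generate $\KK$ wherever one of these $f_i$ is nonzero. So $\KK$ receives a map with finite cokernel from a sum of sheaves $\OO_C(-k)$ with $k\leq d+e$. By \eqref{coh} and the right exactness of $H^1$ on a curve,
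\[ H^1(\KK(n))=0\ \text{ for $n>\sigma$},\qquad H^1((\KK\otimes\KK)(n))=0\ \text{ for $n>2\sigma$}. \]
The first vanishing gives $A_n=J_n$ for $n>\sigma$, which bounds the generators. Tensoring \eqref{syz} with $\KK(n)$, the second shows that the syzygies of the $f_j$ are generated in degree at most $2\sigma$.

Now consider the exact sequence
\[ \Tor_2^A(A/J,\C)\to\Tor_2^A(\C,\C)\to\Tor_1^A(A_+/J,\C). \]
We have just seen that the left term vanishes in degrees greater than $2\sigma$. So does the right term, since $A_+/J$ and $\Tor_1^A(\C,\C)=A_+/A_+^2$ both vanish in degrees greater than $\sigma$. The space of minimal relations of $A$ is a quotient of the middle term, so the lemma follows.
\end{proof}

Theorem~\ref{free} allows us to take $d=e=\max(12,r)$. When $r$ is large, we need a better value of $d$.

\begin{lemma}\label{curves}
Suppose that $Q\in X$ has index $r\geq15$, and that $nD$ is Cartier away from $Q$ for some $n\in\{10,12\}$. Then $A_1,\dots,A_n$ have finitely many common zeros on $C$.
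\end{lemma}

\begin{proof}
Suppose that they all vanish on a component of $C$. Then the set $S$ of base points of $|nD|$ on $C\smallsetminus\{Q\}$ is nonempty. Let $B$ be an obstruction curve for a point of $S$. We have $\gamma\leq a\leq4$ by Lemma~\ref{first}(b). So $H^0(\OO_B(n))=0$ by Lemmas~\ref{genus} and~\ref{vanish}(c), and hence $B\subseteq S\cup\{Q\}$ as sets. If $B=C$, then $C$ is reduced and irreducible by Lemma~\ref{half}(c), so $A_1=\dots=A_n=0$. This contradicts Lemma~\ref{large}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Main Theorem~\ref{main}]
If $(X,D)$ is of Weierstrass type, then $R$ has generators of degree at most $3(a+b)$ and one relation of degree $6(a+b)$. Here $a+b\leq9$ unless $(a,b)=(5,6)$, which gives the hypersurface of degree $66$.

Otherwise, we apply Lemma~\ref{koszul} with $e=\max(12,r)$, as Theorem~\ref{free} permits. It is enough to find an admissible $d$ with $a+d+e\leq32$.

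If $r\leq14$, we take $d=e$. By Lemma~\ref{first}, we have $a\leq8$ if $r\leq12$, $a\leq6$ if $r=13$, and $a\leq4$ if $r=14$. In each case $a+2e\leq32$.

Now let $r\geq15$, so $a\leq4$, and let $Q$ be the point of index $r$. By \eqref{rank}, the other points have total rank at most $20-r\leq5$. So their indices all divide $12$ or all divide $10$, and Lemma~\ref{curves} provides $d\leq12$. This suffices when $a+r\leq20$. By Lemma~\ref{first}(b), the following cases remain.
\begin{itemize}
\item If $r=17$ and $a=4$, then the other indices are at most $2$ by Lemma~\ref{first}(b), and we take $d=10$.
\item If $r=19$, then $a\leq3$ and the other indices are at most $2$. We take $d=10$.
\item If $r=20$, then $Q$ is the only singular point, and we take $d=10$. The basket is a single pair $(b_1,20)$ with $b_1$ odd, so $a\leq2$ by Lemma~\ref{first}(a).
\item If $r=18$ and $a=3$, we take $d=10$ unless some point has index $3$.
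\end{itemize}

In the one case left, $X$ has singularities $A_{17}+A_2$ and Picard number $1$. By Lemma~\ref{first}(a), the basket is $(5,18),(1,3)$ and $D^2=5/18$. We claim that $d=9$ is admissible. If not, then $|9D|$ has a base point on $C$ which is a smooth point of $X$, and its obstruction curve has $\epsilon\leq1/6$ by Lemma~\ref{small}. As $18B$ is Cartier, we have $\epsilon=k/18$ with $k\in\{1,2,3\}$, and $18B^2\in\Z$. But $B$ is numerically proportional to $D$, so $18B^2=18\epsilon^2/D^2=k^2/5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fano}]
Let $X\in|{-K_V}|$ have Du Val singularities, with equation $x_0$. Then $(X,-K_V|_X)$ is a polarized K3 surface, and its graded ring is $R(V,-K_V)/(x_0)$ \cite[\S3]{ABR}. Since $x_0$ is a nonzerodivisor of degree $1$, a minimal presentation of this quotient lifts to one of $R(V,-K_V)$, with the additional generator $x_0$ and with relations of the same degrees. Now apply Main Theorem~\ref{main}.
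\end{proof}

\end{document}
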